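\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{MQ}{Main question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\title{Blow-up despite entropy structure\\ for the SKT system in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Shigesada--Kawasaki--Teramoto (SKT) system can blow up in finite time even when it satisfies detailed balance and is posed on an interval. For each $\kappa\in(2/3,1)$ we construct a symmetric $13\times13$ matrix of positive diffusion coefficients for which a smooth positive solution develops the singularity $|x|^{-\kappa}$. The linear diffusion rates and the Lotka--Volterra terms are arbitrary. Thus the entropy structure implies no $L^\infty_tL^p_x$ bound with $p>1$ in any dimension, neither for the local system nor, uniformly in the kernel, for its entropy-preserving nonlocal versions.
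\end{abstract}

\section{Introduction}

\subsection{The SKT system under detailed balance}

We consider $n$ populations whose densities solve
\begin{equation}\label{eq:skt}
\partial_tu_i=\Delta\Big(d_iu_i+\sum_{j=1}^na_{ij}u_iu_j\Big)+u_i\Big(r_i-\sum_{j=1}^nb_{ij}u_j\Big),\qquad i=1,\dots,n,
\end{equation}
with $d_i,a_{ij}\ge0$. For $n=2$ this is the model of Shigesada, Kawasaki and Teramoto \cite{SKT}. The diffusive interactions are all repulsive: an individual moves faster where it is crowded. Smooth solutions exist for short times \cite{Amann,GM}.

Most of the global theory assumes \emph{detailed balance}. After a change of units for the densities, this means that $a=(a_{ij})$ is symmetric. Without reactions one then has
\begin{equation}\label{eq:entropy}
\frac{\dd}{\dd t}\sum_i\int u_i\log u_i=-4\sum_id_i\int|\nabla\sqrt{u_i}|^2-2\sum_{i,j}a_{ij}\int|\nabla\sqrt{u_iu_j}|^2 .
\end{equation}
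This identity gives global weak solutions \cite{CJ,CDJ} and reflects the reversibility of an underlying Markov chain \cite{DDD}. In one space dimension, if $a_{ii}>0$, it even bounds the densities in $L^2_tL^\infty_x$.

\begin{MQ}
Under detailed balance, do smooth solutions of \eqref{eq:skt} stay smooth, at least in one space dimension?
\end{MQ}

We show that the answer is no.

\paragraph{Regularity results.}
For two species, global smooth solutions were known for equal linear rates without self-diffusion in low dimension \cite{Kim,LW} and for various triangular systems \cite{HNP,BDD}. Recently Bai, Guo and Zhou \cite{BGZ} proved global existence and boundedness for two species in every dimension, for all $d_i>0$ and $a_{ij}\ge0$, with competitive reactions satisfying $b_{ii}>0$. Our result shows that their theorem does not extend to an arbitrary number of species, even with an entropy and on an interval. Partial regularity under an entropy structure is studied in \cite{BRZ}.

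Singular solutions are known for general parabolic systems with specially designed coefficients, in dimension at least three \cite{SJ} and in dimension two \cite{Mooney}. For \eqref{eq:skt} one may only choose finitely many nonnegative constants, and we have found no example of blow-up in the published literature.

\paragraph{Nonlocal approximations.}
Fontbona and M\'el\'eard \cite{FM} derived nonlocal versions of \eqref{eq:skt} from particle models and asked about their local limit. Dietert and Moussa \cite{DM} showed that suitable nonlocal versions keep the entropy, and passed to the limit in the class of weak solutions. Their nonlocal solutions are bounded, with a bound that degenerates as the kernel concentrates. Corollary~\ref{cor:nonlocal} shows that for many species this degeneration is real.

\paragraph{Plan.}
Subsection~\ref{sec:idea} describes the construction and Subsection~\ref{sec:results} states the results. Section~\ref{sec:tools} contains the tools for the profile equation. The profile is built in Section~\ref{sec:profile} and turned into a solution of \eqref{eq:skt} in Section~\ref{sec:pde}. The appendix treats the nonlocal system.

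\subsection{Self-similar profiles}\label{sec:idea}

Throughout, $\kappa\in(2/3,1)$ is fixed and
\[
\sigma=1-\kappa,\qquad\nu=2-\kappa,\qquad q=2+\kappa,\qquad\jap y=1+|y|.
\]
At high density the leading part of \eqref{eq:skt} is $\partial_tu=\partial_x^2\cP(u)$, where $\cP_i(u)=u_i\sum_ja_{ij}u_j$. With $\ell=(q|t|)^{1/q}$ for $t<0$, the function $\ell^{-\kappa}U(x/\ell)$ solves this system if and only if
\begin{equation}\label{eq:profile}
\cP(U)''=yU'+\kappa U .
\end{equation}
In terms of the \emph{pressure} $P=\cP(U)$, this reads
\begin{equation}\label{eq:triple}
P'=yU-\sigma M,\qquad M'=U .
\end{equation}
We prescribe $U\sim Cy^{-\kappa}$ at $+\infty$ and integrate towards $y=0$. Species $i$ extends evenly if $M_i(0)=0$. A species left to itself has $M_i(0)>0$, so each species has to be concentrated near the origin by the others.

Symmetry works against this. The term $a_{ij}U_iU_j$ enters $P_i$ and $P_j$ equally, so a species can only be steered by species of comparable or larger pressure. It seems that nothing can steer the largest one.

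We get around this with \emph{twins}, two species with identical couplings that repel each other very strongly. Their difference behaves like one sign-changing species, as in the limit of large cross-diffusion studied in \cite{Kuto}. This difference can be steered by species of small pressure, while the common pressure of the twins is as large as we like. That large pressure then drives new species on a much smaller length scale. After three such steps we have enough pressure to steer the two species with which we started.

\subsection{Results}\label{sec:results}

\begin{thm}\label{thm:profile}
For every $\kappa\in(2/3,1)$ there are a symmetric $13\times13$ matrix $a$ with positive entries and a smooth solution $U:\R\to(0,\infty)^{13}$ of \eqref{eq:profile} such that
\begin{equation}\label{eq:symbol}
U_i(y)\asymp\jap y^{-\kappa},\qquad|U^{(k)}(y)|\lesssim\jap y^{-\kappa-k}\quad(k=1,2).
\end{equation}
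\end{thm}

\begin{thm}\label{thm:blowup}
Let $\kappa$ and $a$ be as in Theorem~\ref{thm:profile}, and let $d_i\ge0$ and $r_i,b_{ij}\in\R$ be arbitrary. Then \eqref{eq:skt} on $(-1,1)$, with Neumann or periodic boundary conditions, has a positive solution $u\in C^\infty([0,T)\times[-1,1])$ with $T<\infty$ and
\[
u_i(t,x)\asymp\big((T-t)^{1/(2+\kappa)}+|x|\big)^{-\kappa},\qquad i=1,\dots,13 .
\]
In particular $\|u_i(t)\|_{L^p}\to\infty$ as $t\to T$, for every $i$ and every $p\ge1/\kappa$.
\end{thm}

\begin{remark}
Splitting one species into identical copies gives blow-up for every $n\ge13$. Adding dummy variables gives blow-up on tori and cylinders of every dimension. We do not decide the cases $3\le n\le12$, and we do not claim that the blow-up is stable. The matrix comes from a degree argument and its entries have very different sizes.
\end{remark}

On the circle, let $\rho_\ep$ be smooth even probability densities converging to the Dirac mass, and consider
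\begin{equation}\label{eq:nonlocal}
\partial_tu_i^\ep=\partial_x^2\Big(d_iu_i^\ep+\sum_ja_{ij}u_i^\ep\,(\rho_\ep\star u_j^\ep)\Big).
\end{equation}
For fixed $\ep$, the masses control all space derivatives of the coefficients. Smooth positive data therefore give global smooth positive solutions. These dissipate the entropy by the computation of \cite{DM}.

\begin{cor}\label{cor:nonlocal}
Let $d_i>0$ and $r_i=b_{ij}=0$. Let $u$ be the periodic solution of Theorem~\ref{thm:blowup}, and let $u^\ep$ solve \eqref{eq:nonlocal} with $u^\ep(0)=u(0)$. Then $\sup_{t\le T}\|u_i^\ep(t)\|_{L^p}\to\infty$ as $\ep\to0$, for every $i$ and every $p\ge1/\kappa$.
\end{cor}

\section{The profile equation on the half-line}\label{sec:tools}

\subsection{Triples and networks}

A \emph{triple} is a scalar or vector solution $(U,P,M)$ of \eqref{eq:triple} with $U$ continuous. It has \emph{amplitude} $C$ if $y^\kappa U\to C$ as $y\to\infty$. Triples form a linear space, which is invariant under
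\begin{equation}\label{eq:scaling}
(U,P,M)\mapsto\big(L^{-2}U(\cdot/L),\,P(\cdot/L),\,L^{-1}M(\cdot/L)\big).
\end{equation}
A \emph{law} is a relation expressing $P$ in terms of $U$. We always integrate in the direction of decreasing $y$.

\begin{lemma}\label{lem:mono}
Consider a scalar triple on $[y_1,\infty)$, $y_1\ge0$, with $U\in C^1$, $P>0$ near infinity and $P\to0$. Suppose that $U>0$ and $U'\ge0$ at every point where $P>0$ and $P'\ge0$. Then $P>0$, $P'<0$ and $\sigma M>yU$ on $[y_1,\infty)$.
\end{lemma}

\begin{proof}
At a point where $P>0$ and $P'\ge0$ we have $P''=yU'+\kappa U>0$. So $P$ would increase from there on, which is impossible. Hence $P'<0$ wherever $P>0$, and the claims follow.
\end{proof}

\begin{defi}
A \emph{network} is a finite set of species with a symmetric matrix $a_{ij}\ge0$ and the law
\[
P_i=\mu_iU_i,\qquad\mu_i=\sum_ja_{ij}|U_j| .
\]
At most one species is \emph{signed}. Its density $\zeta$ and pressure $Z$ may change sign. It has $a_{\zeta\zeta}=0$ and $a_{\zeta j}>0$ for some $j$. The other species are \emph{ordinary} and have positive densities. We require that the ordinary species form a connected graph for the relation $a_{ij}>0$, and that one of them has $a_{ii}>0$. All amplitudes are positive.
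\end{defi}

For positive $U$ we have $D\cP(U)=\diag(U)\,G$, where $G$ is symmetric and
\begin{equation}\label{eq:G}
\xi\cdot G\xi=\frac12\sum_{i,j}a_{ij}U_iU_j\Big(\frac{\xi_i}{U_i}+\frac{\xi_j}{U_j}\Big)^2 .
\end{equation}
For a network this form is positive definite, so $D\cP(U)$ has positive eigenvalues. At $\zeta=0$ the one-sided Jacobians are block triangular and invertible, and the law commutes with $(\zeta,Z)\mapsto(-\zeta,-Z)$. The law is therefore locally bi-Lipschitz, and \eqref{eq:triple} is a locally Lipschitz ODE for $(P,M)$. A solution continues as long as the densities stay bounded and the ordinary pressures stay away from zero. We shall often use
\begin{equation}\label{eq:self}
U_i\le(P_i/a_{ii})^{1/2}\qquad\text{if }a_{ii}>0 .
\end{equation}

To \emph{truncate} species $i$ means to multiply the right-hand sides of its two equations \eqref{eq:triple} by $\chi(M_i)$. Here $\chi:\R\to[0,1]$ is Lipschitz, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. After truncation, $P_i$ varies by at most $2y_1(|M_i(y_1)|+2)$ on $[0,y_1]$. The truncation has no effect if $M_i(0)>-1$.

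\subsection{Behaviour at infinity}

\begin{lemma}\label{lem:infty}
Consider a law $y^kP=\cQ(y^\kappa U,y^{-\kappa})$ with $k>0$. Suppose that $\cQ$ is smooth near $(C,0)$ and that $D_1\cQ(C,0)$ has its spectrum in $\{\operatorname{Re}>0\}$. Then near infinity there is exactly one solution with amplitude $C$. The function $y^\kappa U$ depends continuously, in the uniform norm, on $C$ and on smooth parameters in $\cQ$. Moreover $(y\partial_y)^j(y^\kappa U)$ is bounded for $j\le2$.
\end{lemma}

\begin{proof}
Put $X=y^kP$, $Y=\sigma y^{-\sigma}M$, $\xi=y^{-k-\nu}$ and $\xi_1=y^{-\kappa}$. Invert the law as $y^\kappa U=V(X,\xi_1)$. With the derivative $\xi y\partial_y$ denoted by a dot, \eqref{eq:triple} becomes
\[
\dot X=V-Y+k\xi X,\quad\dot Y=\sigma\xi(V-Y),\quad\dot\xi=-(k+\nu)\xi^2,\quad\dot\xi_1=-\kappa\xi\xi_1 .
\]
The points with $\xi=0$ and $V=Y$ are equilibria. There the $X$-directions are unstable and all other eigenvalues vanish. The centre manifold theorem with parameters \cite{Vanderbauwhede} gives a locally invariant $C^4$ graph over $(Y,\xi,\xi_1)$. As there are no stable directions, it contains every forward orbit that stays nearby. In particular it contains the equilibria, so it has the form $V-Y=\xi\,\Gamma(Y,\xi,\xi_1)$. On it $yY'=\sigma y^{-k-\nu}\Gamma$. This equation has exactly one solution with $Y(\infty)=C$, and that solution has the stated properties.
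\end{proof}

The lemma applies to networks, with $k=2\kappa$. It also applies to the scalar law $U=y^\kappa P$. By Lemma~\ref{lem:mono}, that law has a solution $(U_*,P_*,M_*)$ on $[0,\infty)$ with
\[
P_*>0,\qquad P_*(0)=1,\qquad m_*:=M_*(0)>0,\qquad P_*\sim c_*y^{-2\kappa}.
\]

We also need laws that hold only approximately.

\begin{lemma}\label{lem:frozen}
Let $\cQ$ be $C^1$ near $C$, with the spectrum of $D\cQ(C)$ in $\{\operatorname{Re}>0\}$. There is a neighbourhood $\mathcal N$ of $C$ such that the following holds for small $\delta$. Let $p>0$ satisfy
\[
p+y|p'|+y^\nu\int_y^\infty p(s)s^{-\nu-1}\dd s\le\delta y^\nu\qquad\text{on }[y_1,\infty).
\]
Consider a triple on $[y_1,\infty)$ whose amplitude is within $\delta$ of $C$, and such that $|P/p-\cQ(y^\kappa U)|\le\delta$ wherever $y^\kappa U\in\mathcal N$. Then
\[
|y^\kappa U-C|+|\sigma y^{-\sigma}M-C|\lesssim\delta\qquad\text{on }[y_1,\infty).
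\]
\end{lemma}

\begin{proof}
Put $X=P/p$ and work on the largest interval $[y_2,\infty)$ on which $y^\kappa U\in\mathcal N$. Integrating the identity $(y^{-\nu}(yM-P))'=\nu y^{-\nu-1}P$ from infinity gives $\sigma y^{-\sigma}M=C+O(\delta)$. Hence
\[
pX'=P'-p'X=y^\sigma\big(\cQ^{-1}(X)-C+O(\delta)\big).
\]
For small $\mathcal N$, Lyapunov's theorem gives a positive definite quadratic form in $X-\cQ(C)$ that increases with $y$ whenever it exceeds a fixed multiple of $\delta^2$. The form is $O(\delta^2)$ near infinity, so it stays $O(\delta^2)$ as $y$ decreases. Thus $y^\kappa U=C+O(\delta)$ and $y_2=y_1$.
\end{proof}

\begin{cor}\label{cor:stab}
Let $(\bar U,\bar P,\bar M)$ be a solution on $[y_0,\infty)$ of a network law, or of $U=y^\kappa P$, with amplitude $C$. Consider a sequence of triples on intervals $[y_j,\infty)$, $y_j\ge y_0$. Suppose that their amplitudes tend to $C$, and that they satisfy the same law up to relative errors tending to zero uniformly. Then, uniformly on $[y_j,\infty)$,
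\[
\jap y^{\kappa}|U-\bar U|+\jap y^{2\kappa}|P-\bar P|+\jap y^{-\sigma}|M-\bar M|\to0 .
\]
The same holds if some species are truncated.
\end{cor}

\begin{proof}
Lemma~\ref{lem:frozen} with $p=y^{-2\kappa}$ bounds the left-hand side by $O(y^{-q})+o(1)$ for large $y$. Along a subsequence with $y_j$ bounded, the triples are therefore locally precompact on a half-line. Every limit satisfies the exact law and has amplitude $C$, so it is $\bar U$ by Lemma~\ref{lem:infty}. On the remaining bounded interval we use continuous dependence for ODEs.
\end{proof}

\begin{cor}\label{cor:fast}
Fix $y_0>0$ and let $L\to\infty$. Consider scalar triples on intervals $[y_L,\infty)$, $y_L\ge y_0$, with $P=\mu U$ and amplitude $c_*AL^{-\nu}$, where $A=A(L)>0$. Suppose that $L^{-q}y^\kappa\mu$ is bounded away from zero and tends to $1$ as $L,y\to\infty$. Then, uniformly on $[y_L,\infty)$,
\[
P=(1+o(1))AP_*(y/L),\qquad M=(1+o(1))AL^{-1}M_*(y/L),\qquad U\lesssim AL^{-\nu}y^{-\kappa}.
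\]
\end{cor}

\begin{proof}
Divide by $A$, undo the scaling \eqref{eq:scaling}, and apply Corollary~\ref{cor:stab} on $y/L\ge L^{-1/2}$. On the remaining interval the rescaled $P$ and $M$ vary by $o(1)$. The last bound follows from $P_*(s)\lesssim s^{-2\kappa}$.
\end{proof}

We use these results in \emph{continuity arguments}. We assume their conclusions, with a fixed tolerance in place of $o(1)$, on a maximal interval $[y_j,\infty)$, and we check that this implies their hypotheses. The improved bounds then show that the interval is the whole range under consideration. All estimates are uniform for parameters in compact sets.

\subsection{Reminder on the Brouwer degree}

All degrees are taken at the value $0$. We use excision, stability under small uniform perturbations, and the following form of the Poincar\'e--Miranda argument.

\begin{lemma}\label{lem:degree}
Let $\Omega$ be bounded and open, let $B$ be a closed box, and let $(\Phi,\Psi)$ be continuous on $\overline\Omega\times B$. Suppose that $\Phi\ne0$ on $\partial\Omega\times B$ and that $\Phi(\cdot,\beta)$ has nonzero degree. Suppose that, at the zeros of $\Phi$, each $\Psi_k$ is negative on the lower $k$-th face of $B$ and positive on the upper one. Then $(\Phi,\Psi)$ has nonzero degree.
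\end{lemma}

\begin{proof}
Let $\beta_0$ be the centre of $B$. First deform $\Psi$ linearly to $\beta-\beta_0$, and then deform $\Phi$ to $\Phi(\cdot,\beta_0)$. No zero reaches the boundary.
\end{proof}

\section{Construction of the profile}\label{sec:profile}

\subsection{The cell problem}

The building block is a pair of triples $(v,P_v,M_v)$ and $(\zeta,Z,M_\zeta)$ with amplitudes $\gamma$ and $1$ and the law
\begin{equation}\label{eq:cell}
w\,(w+v+\theta\lambda|\zeta|)=1,\qquad P_v=v\,(w+\alpha v+\theta\eta|\zeta|),\qquad Z=\zeta\,(\lambda w+\eta v).
\end{equation}
The first equation defines $w>0$. For $\theta>0$ this is the law of a network on $(w,v,\theta\zeta)$ in which the pressure of $w$ is held equal to $1$. For $\theta=0$ it is triangular. In both cases it is locally invertible. Lemma~\ref{lem:infty} applies with $k=\kappa$ and $D_1\cQ=\diag(1,\lambda)$, also when some of $\gamma,\alpha,\eta,\theta$ vanish.

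\begin{prop}\label{prop:cell}
There are $\gamma,\lambda,\theta>0$ and an open set $\Omega_c\Subset(0,\infty)^2$ with the following properties. For $(\eta,\alpha)\in\overline{\Omega_c}$ the solution of \eqref{eq:cell} exists on $[0,\infty)$. The map $\Phi_c=(Z(0),M_v(0))$ has nonzero degree on $\Omega_c$.
\end{prop}

\begin{proof}
\emph{Step 1: a trapping region.} Consider positive functions $x,N$ with
\begin{equation}\label{eq:xN}
x'=\sigma N-yN',\qquad N'\le2x^{-1/2}.
\end{equation}
The quantities $R=x/(yN)$ and $F=x+yN$ satisfy
\[
yR'=\sigma-R-(1+R)\,\frac{yN'}N,\qquad F'=\nu N=\frac{\nu}{1+R}\,\frac Fy .
\]
Thus $y^{-\nu}F$ is nonincreasing. Where $F\ge2\gamma y^\nu$ and $R\le\sigma$, we have $N\ge\gamma y^\sigma$ and hence
\begin{equation}\label{eq:Nslow}
\frac{yN'}N\le2\Big(\frac y{RN^3}\Big)^{1/2}\le2\Big(\frac{y^{3\kappa-2}}{R\gamma^3}\Big)^{1/2}.
\end{equation}
Put $c_0=\sigma^3/200$. If in addition $y^{3\kappa-2}<c_0\gamma^3$ and $R=\sigma/3$, then \eqref{eq:Nslow} gives $R'>0$. Since $\kappa>2/3$, the conditions
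\begin{equation}\label{eq:trap}
F>2\gamma y^\nu,\qquad y^{3\kappa-2}<c_0\gamma^3,\qquad R<\sigma/3
\end{equation}
therefore persist as $y$ decreases. If they hold on $(0,y_1]$, then $yN\le F\lesssim y^{\nu/(1+\sigma/3)}$, and so
\begin{equation}\label{eq:Nzero}
N(y)\to0\qquad\text{as }y\to0 .
\end{equation}

\emph{Step 2: the density $v$ for $\alpha=\theta=0$.} Here $P_v=1-w^2$ is an increasing function of $v$. By Lemma~\ref{lem:mono} the solution exists on $(0,\infty)$, $w$ is increasing and $M_v>0$. The functions $x=w^2$ and $N=M_v$ satisfy \eqref{eq:xN}, and $y^{-\nu}F\ge\gamma/\sigma>2\gamma$.

Call $\gamma$ \emph{trapped} if \eqref{eq:trap} holds somewhere, and \emph{escaping} if $R>\sigma$ somewhere. The inequality $R>\sigma$ also persists as $y$ decreases, so these are disjoint open sets of amplitudes. Large $\gamma$ are trapped at $y=1$, because $x\le1$. Small $\gamma$ escape, because $x(1)\to1$ and $N(1)\to0$ as $\gamma\to0$. The infimum $\gamma_*>0$ of the trapped set is therefore neither trapped nor escaping.

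Fix $y_*$ with $y_*^{3\kappa-2}<c_0\gamma_*^3$. For $\gamma=\gamma_*$ we have $R>\sigma/3$ on $(0,y_*]$. For trapped $\gamma$ close to $\gamma_*$, let $y_0<y_*$ be the point where $R=\sigma/3$. Then $y_0\to0$ as $\gamma\to\gamma_*$. On $[y_0,y_*]$ we have $\sigma/3\le R\le\sigma$, so \eqref{eq:Nslow} gives $N\asymp1$.

Let $I=\int_{y_0/2}^{y_0}v$. Integrating $yv=\sigma N-x'$ gives
\[
y_0I\ge\tfrac12\sigma y_0\big(N(y_0)-I\big)-\tfrac13\sigma y_0N(y_0),
\]
so $I\gtrsim1$. As $v\le1/w$, we have shown, uniformly as $\gamma\to\gamma_*$, that
\begin{equation}\label{eq:jump}
w\asymp\sqrt y\quad\text{on }[y_0,y_*],\qquad\int_{y_0/2}^{y_0}\frac{\dd y}w\gtrsim1 .
\end{equation}

\emph{Step 3: the density $\zeta$ for $\alpha=\theta=0$.} The equation for $\zeta$ is linear, so $Z$ and $M_\zeta$ never vanish together. Take $\lambda=y_0^{5/4}$. We claim that, for $\eta=0$ and small $y_0$, the pressure $Z$ changes sign.

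Otherwise $Z>0$ on $(0,\infty)$, and $Q=yM_\zeta/Z$ solves
\[
yQ'=Q+\sigma Q^2+\varkappa(1-Q),\qquad\varkappa=\frac{y^2}{\lambda w}.
\]
We have $Q\ge-1/\sigma$, since a smaller value would send $Q$ to $-\infty$ at some smaller positive $y$. Where $Q\le1/2$ we have $yQ'\ge\varkappa/2-1/(4\sigma)$. By \eqref{eq:jump}, $\int_{y_0/2}^{y_0}\varkappa\,\dd y/y\gtrsim y_0^{-1/4}$. So $Q\ge1/2$ somewhere in $[y_0/2,y_0]$, and then $Q\ge1/2$ for all larger $y$. On $[y_0,e^{3/\sigma}y_0]$ we have $\varkappa\lesssim y_0^{1/4}$, and hence $yQ'\ge\sigma Q^2$. Thus $Q$ blows up in this interval, a contradiction.

We fix $\gamma$ and $\lambda$ for which the claim holds. Then $Z$ also changes sign for small $\eta>0$.

For $0<\eta\le\lambda$ the rate $\lambda w+\eta v$ is at least $\eta$. So $(Z,M_\zeta)$ extends to $y=0$ and depends continuously on $\eta$. For $\eta=\lambda$ the rate equals $\lambda/w$, which is decreasing, and Lemma~\ref{lem:mono} gives $Z>0$ on $[0,\infty)$. Consider the property
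\begin{equation}\label{eq:star}
M_\zeta<0\text{ at every zero of $Z$ in }[0,\infty).
\end{equation}
It is an open condition, it holds whenever $Z\ge0$ on $[0,\infty)$, and it implies that $Z$ has at most one zero. Let $[\eta_1,\lambda]$ be the largest interval on which $Z\ge0$ on $[0,\infty)$. We can then pick $\eta_->0$ slightly below $\eta_1$ such that \eqref{eq:star} holds on $[\eta_-,\lambda]$ and $Z(0)<0$ at $\eta=\eta_-$.

\emph{Step 4: positive $\alpha$ and $\theta$.} Fix a small $y_1$ at which \eqref{eq:trap} holds, and truncate $v$. Let $\eta\in[\eta_-,\lambda]$, and let $\alpha>0$ and $\theta\ge0$ be small. The solution exists on $[y_1,\infty)$ by continuity. On $[0,y_1]$ the truncation keeps $P_v$ close to $1$. Moreover $w(w+v)\ge1-\theta|Z|$, so $|\zeta|\lesssim|Z|$ uniformly in $\alpha$.

The solution therefore exists on $[0,\infty)$. As $(\alpha,\theta)\to0$, the pair $(Z,M_\zeta)$ converges to that of Step~3, uniformly on bounded intervals. Hence there is $\alpha_+>0$ such that, for $0<\alpha\le\alpha_+$ and small $\theta$, the value $Z(0)$ is negative at $\eta=\eta_-$ and positive at $\eta=\lambda$. By \eqref{eq:star} we can also ensure that
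\begin{equation}\label{eq:atzero}
Z(0)=0\quad\Longrightarrow\quad Z\ge0\text{ on }[0,\infty)\text{ and }M_\zeta\le-c\text{ on }[0,c],
\end{equation}
with $c>0$ fixed. For $\alpha=\alpha_+$ and $\theta=0$, Lemma~\ref{lem:mono} gives $M_v(0)>0$. We fix a small $\theta>0$ for which this is still true for all $\eta$.

We claim that $Z(0)=0$ implies $M_v(0)<0$ if $\alpha$ is small enough. Suppose instead that $Z(0)=0$ and $M_v(0)\ge0$ along a sequence $\alpha\to0$ with $\eta$ convergent. The solutions converge to the solution with $\alpha=0$ on its interval of existence. This limit has $Z\ge0$ and $M_v\ge0$. For it, set
\[
x=1-P_v+\theta Z=w^2+2\theta\lambda w\zeta,\qquad N=M_v-\theta M_\zeta .
\]
Since $\theta$ is small, \eqref{eq:trap} holds at $y_1$. As long as it holds, $x$ is small, so $vw\ge1-x\ge1/2$ and $\zeta/w\le Z/(\eta vw)\lesssim1$. For small $\theta$ this gives $w^2\le x\le2w^2$, and hence
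\[
\tfrac12x^{-1/2}\le v\le2x^{-1/2}.
\]
The upper bound shows that \eqref{eq:xN} holds, so \eqref{eq:trap} persists. The lower bound shows that $x$ cannot reach zero at a positive $y$, because $x'<0$ when $x$ is small. The limit therefore exists on $(0,\infty)$ and satisfies \eqref{eq:Nzero}. But \eqref{eq:atzero} gives $N\ge c\theta$ near $0$. This contradiction proves the claim.

For a small $\alpha_->0$, Lemma~\ref{lem:degree} now shows that $\Phi_c$ has nonzero degree on $(\eta_-,\lambda)\times(\alpha_-,\alpha_+)$. We take for $\Omega_c$ a small neighbourhood of its zeros. There the truncation has no effect.
\end{proof}

From now on $\gamma$, $\lambda$, $\theta$ and $\Omega_c$ are fixed.

\subsection{Twinning and grafting}

Two ordinary species $f,\bar f$ may be declared \emph{twins} if exchanging them leaves the matrix unchanged. The \emph{defects} of a solution on $[0,\infty)$ are
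\begin{itemize}
\item $Z(0)$ for a signed species,
\item $P_f(0)-P_{\bar f}(0)$ and $M_f(0)+M_{\bar f}(0)$ for a pair of twins,
\item $M_i(0)$ for any other species.
\end{itemize}

\begin{defi}
A \emph{configuration} is a family of networks and amplitudes that depends continuously on a parameter in $\overline\Omega$, where $\Omega\subset\R^k$ is bounded and open. Its solutions must exist on $[0,\infty)$. Some species may be declared \emph{unmatched}. The defects of the other species must form a map $\Phi:\overline\Omega\to\R^k$ of nonzero degree. We allow $k=0$.

Twins $h,\bar h$ are \emph{$\delta$-dominant} if $a_{hh}>0$, if $P_h(0)=P_{\bar h}(0)$ at the zeros of $\Phi$, and if $\sum_{i\ne h,\bar h}P_i(0)\le\delta P_h(0)$ on $\overline\Omega$.
\end{defi}

\begin{lemma}[Twinning]\label{lem:twin}
Let $\delta>0$. The signed species of a configuration can be replaced by a pair of $\delta$-dominant twins, each having the couplings of $\zeta$, so that the result is again a configuration. The values $P_i(0)$ and $M_i(0)$ of the other species change arbitrarily little.
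\end{lemma}

\begin{proof}
Let $C_\zeta$ be the amplitude of $\zeta$, and choose $y_0$ such that $\zeta\asymp y^{-\kappa}$ on $[y_0,\infty)$. Introduce a new parameter $m$ in a compact subinterval of $(0,\infty)$. For large $L$ put $A=mL/m_*$ and
\[
a_{f\bar f}=L^q/C_\zeta,\qquad a_{ff}=a_{\bar f\bar f}=0,\qquad C_{\bar f}=c_*AL^{-\nu},\qquad C_f=C_\zeta+C_{\bar f}.
\]
The difference of the triples of $f$ and $\bar f$ has amplitude $C_\zeta$ and satisfies exactly
\[
P_f-P_{\bar f}=(f-\bar f)\sum_ja_{\zeta j}U_j .
\]
The rates of the other species contain $f+\bar f=|f-\bar f|+2\min(f,\bar f)$ in place of $|\zeta|$.

We run a continuity argument. Assume that $P_{\bar f}\asymp AP_*(y/L)$, and that $f-\bar f$ and the other densities are close to the old solution. Since $a_{f\bar f}f\bar f\le P_{\bar f}$, we get $\bar f\lesssim L^{-\sigma}y^{-\kappa}$ on $[y_0,\infty)$ and $\min(f,\bar f)\lesssim L^{(1-q)/2}$ on $[0,y_0]$. So the old law holds up to relative errors $o(1)$, and Corollary~\ref{cor:stab} applies. Corollary~\ref{cor:fast} then applies to $\bar f$ on $[y_0,\infty)$. On $[0,y_0]$ the pressure $P_{\bar f}$ varies by $O(1)$. This closes the argument.

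As $L\to\infty$, we find that $P_f(0)\to\infty$, that the old defects converge to $\Phi$, and that
\[
M_f(0)+M_{\bar f}(0)\to M_\zeta(0)-2\int_0^\infty\zeta_-+2m ,
\]
where $\zeta_-=\max(-\zeta,0)$. At a zero of $\Phi$ the function $Z$ has a largest zero, and $M_\zeta<0$ there. Hence $M_\zeta(0)<\int\zeta_-$. The limit above is thus negative for small $m$ and positive for large $m$, and Lemma~\ref{lem:degree} applies. Finally we fix $L$ and give $a_{ff}=a_{\bar f\bar f}$ a very small positive value.
\end{proof}

Now consider a configuration with no signed species and with $\delta$-dominant twins $h,\bar h$. Put
\[
H=P_h(0),\qquad h_0=\Big(\frac H{a_{hh}+a_{h\bar h}}\Big)^{1/2},\qquad A=2H\ep^{-2}.
\]
To \emph{graft a cell} on $h,\bar h$ at scale $\ep$ means to add an ordinary species $v$ and a signed species $\zeta$. Their amplitudes are $\gamma A\ep^\kappa$ and $\theta A\ep^\kappa$. Their nonzero coefficients are
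\[
a_{vh}=a_{v\bar h}=\frac{\ep^2}{2h_0},\qquad a_{\zeta h}=a_{\zeta\bar h}=\frac{\lambda\ep^2}{2h_0},\qquad a_{vv}=\frac{\alpha\ep^2}A,\qquad a_{v\zeta}=\frac{\eta\ep^2}A,
\]
where $(\eta,\alpha)\in\overline{\Omega_c}$ are new parameters. Write
\[
s=y/\ep,\qquad v=A\hat v(s),\qquad\zeta=\theta A\hat\zeta(s),\qquad w=\frac{h+\bar h}{2h_0},\qquad b=\hat v+\theta\lambda|\hat\zeta| .
\]
The rescaled triples have pressures $P_v/(2H)$ and $Z/(2\theta H)$. They satisfy the last two equations of \eqref{eq:cell} exactly. The rates of $h$ and $\bar h$ gain the term $Hb/h_0$.

Some old species other than $h,\bar h$ may have $a_{ii}=0$. We call these \emph{exceptional}. We truncate them, and we replace their $a_{ii}$ by arbitrary numbers in $(0,\sqrt\ep\,]$.

\begin{lemma}[Grafting]\label{lem:graft}
There is $S>0$ such that for every $\tau>0$ the following holds when $\delta\le\delta(\tau)$. Both $S$ and $\delta(\tau)$ are independent of the configuration. After shrinking $\Omega$ around the zeros of $\Phi$, the new solution exists on $[0,\infty)$ for all small $\ep$, and:
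\begin{enumerate}
\item[(i)] On $[0,\sqrt\ep\,]$, the functions $P_i,M_i$ of the old species converge uniformly to their former values at $0$ as $\ep\to0$. For an exceptional species, the convergence of $M_i$ is asserted only at $y=\sqrt\ep$.
\item[(ii)] For $s\ge S$, both $s^\kappa\hat v/\gamma$ and $s^\kappa\hat\zeta$ lie in $[1/2,2]$.
\item[(iii)] On $[0,S]$, the rescaled triples are within $\tau$ of the solution of \eqref{eq:cell}.
\end{enumerate}
If no species is exceptional and $\tau$ is small, the result is a configuration.
\end{lemma}

\begin{proof}
We may take $\tau$ small. We run a continuity argument, assuming (ii) and (iii).

On $y\ge\sqrt\ep$ we have $b\lesssim\ep^{\kappa/2}\jap y^{-\kappa}$. The old law thus holds up to relative errors $o(1)$, and the old triples converge there by Corollary~\ref{cor:stab}. In particular $w=(1+o(1))\bar w(y)$, where $\bar w\asymp\jap y^{-\kappa}$ denotes the value of $(h+\bar h)/(2h_0)$ before grafting. On $[0,\sqrt\ep\,]$, the bound \eqref{eq:self} and the truncation give (i).

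The law of the twins implies
\[
\frac{|h-\bar h|}{h+\bar h}\le\frac{a_{hh}+a_{h\bar h}}{a_{hh}}\,\frac{|P_h-P_{\bar h}|}{P_h+P_{\bar h}} .
\]
After shrinking $\Omega$, this is at most $\delta$ on $[0,\sqrt\ep\,]$. By the symmetry of $a$, the other old species contribute to $P_h+P_{\bar h}$ no more than their own total pressure. That total is at most $2\delta H$. Dividing $P_h+P_{\bar h}$ by $2H$ therefore gives
\begin{equation}\label{eq:hub}
w(w+b)=1+O(\delta)\qquad\text{on }[0,\sqrt\ep\,],
\end{equation}
with an absolute constant. In the same way $\bar w=1+O(\delta)$ there.

For $s\ge S$ and small $\ep$, the rescaled rates of $v$ and $\zeta$ are thus $\bar w(\ep s)$ and $\lambda\bar w(\ep s)$, up to relative errors $O(\delta+s^{-\kappa})$. Let $p(s)=s^{-\kappa}\bar w(\ep s)$. Then $p+s|p'|\le3s^{-\kappa}$ for $s\le\ep^{-1/2}$. For larger $s$ the same bound holds with a constant independent of $\ep$. Lemma~\ref{lem:frozen} gives
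\begin{equation}\label{eq:graftfar}
|s^\kappa\hat v-\gamma|+|s^\kappa\hat\zeta-1|\lesssim\delta+s^{-\kappa},
\end{equation}
and likewise for the rescaled $M_v$ and $M_\zeta$. The constant depends only on the cell. This improves (ii) when $S$ is large and $\delta$ is small, and it fixes $S$.

To improve (iii), take any sequence of configurations with $\delta\to0$, and let $\ep\to0$ fast enough. By \eqref{eq:hub} and \eqref{eq:graftfar}, a subsequence of the rescaled triples converges locally uniformly on $[S,\infty)$. The limit solves \eqref{eq:cell} with amplitudes $\gamma$ and $1$, so it is the solution of Proposition~\ref{prop:cell}. By \eqref{eq:hub} and continuous dependence, the convergence extends to $[0,S]$. This closes the argument.

Finally, the new defect map is, up to positive factors, uniformly close to $(\Phi,\Phi_c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}}

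\emph{Step 1: the first eight species.} Start with unmatched twins $g_1,g_2$ of equal amplitude, with all four coefficients equal to $1$. Then $g_1=g_2$. By Lemma~\ref{lem:mono} the solution exists on $[0,\infty)$ and $M_{g_k}(0)>0$.

Graft a cell on $g_1,g_2$ and twin its signed species. This adds $v_1,f_1,\bar f_1$. Graft a cell on $f_1,\bar f_1$ and twin again. This adds $v_2,f_2,\bar f_2$. In the resulting configuration only $g_1,g_2$ are unmatched, and we still have $g_1=g_2$ and $M_{g_k}(0)>0$. The twins $f_2,\bar f_2$ are $\delta$-dominant, with $\delta$ as small as we wish. The sets of neighbours of $g_1$ and $g_2$ are
\[
\mathcal N_1=\{g_2,v_1,f_1,\bar f_1\},\qquad\mathcal N_2=\{g_1,v_1,f_1,\bar f_1\}.
\]
They do not contain the dominant twins, which is the reason for the second graft.

\emph{Step 2: the third cell.} Replace the block of $g_1,g_2$ by $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$. Since $g_1=g_2$, the solution does not change. From now on we treat $g_1,g_2$ as two separate species, with defects $M_{g_k}(0)$.

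Graft a cell $(v,\zeta)$ on $f_2,\bar f_2$. The species $g_1,g_2$ are exceptional, and we set $a_{g_kg_k}=\alpha_k\in[\alpha_0,\sqrt\ep\,]$. Put
\[
\Pi=2\delta H,\qquad\Pi_1=4\Pi,\qquad\Pi_2=8\Pi .
\]
With $L_1=L$ and $L_2=L^2$, add two ordinary species $z_1,z_2$ with amplitudes $c_*\Pi_kL_k^{-\nu}$ and nonzero coefficients
\[
a_{z_k\zeta}=\frac{L_k^q}{C_\zeta},\qquad a_{z_kz_k}=\beta_kL_k^2,\qquad a_{z_1z_2}=L^{3+\sigma},\qquad a_{z_kj}=L_k^{1+\sigma/2}\quad(j\in\mathcal N_k).
\]
The four new parameters are $\alpha_1,\alpha_2$ and $\beta_1,\beta_2\in[\beta_-,\beta_+]$. The constants are chosen in this order: $\tau$, $\delta$, $\ep$, then $\alpha_0$ and $\beta_\pm$, and finally $L$. Below, $o(1)$ refers to $L\to\infty$.

\emph{Step 3: the region $y\ge S\ep$.} Here the solution without $z_1,z_2$ has $\zeta\asymp y^{-\kappa}$. We run a continuity argument, assuming closeness to that solution and $z_k\lesssim L_k^{-\nu}y^{-\kappa}$. Then
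\[
a_{z_kj}z_k\lesssim L_k^{-\sigma/2}y^{-\kappa},\qquad a_{z_kz_k}z_k^2+a_{z_1z_2}z_1z_2\lesssim L^{-2\sigma}y^{-2\kappa}.
\]
Replace the triple of $\zeta$ by that of $\zeta-z_1-z_2$. The large terms $a_{z_k\zeta}z_k\zeta$ cancel in its pressure $Z-P_{z_1}-P_{z_2}$. So the law without $z_1,z_2$ holds up to relative errors $o(1)$, and Corollary~\ref{cor:stab} applies. Also $\mu_{z_k}=(1+o(1))a_{z_k\zeta}\zeta$, so Corollary~\ref{cor:fast} applies to $z_k$. This closes the argument and gives
\[
P_{z_k}(S\ep)\to\Pi_k,\qquad L_kM_{z_k}(S\ep)\to\Pi_km_* .
\]

\emph{Step 4: the region $y\le S\ep$.} By \eqref{eq:self},
\begin{equation}\label{eq:zbound}
P_{z_k}=\Pi_k+o(1),\qquad L_kz_k\le(2\Pi_k/\beta_k)^{1/2}.
\end{equation}
Part (i) of Lemma~\ref{lem:graft} and \eqref{eq:hub} remain valid, because their proofs in this region use only \eqref{eq:self}, the truncation and the law of the dominant twins. In particular, the species of $\mathcal N_1\cup\mathcal N_2$ have total pressure at most $\Pi$.

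The species $z_1,z_2$ change the law for $Z$, and the value $Z(S\ep)$, by at most $13\Pi$. In the units of the cell this is $O(\delta)$. By continuous dependence on $[0,S]$, part (iii) holds with $2\tau$ in place of $\tau$ if $\delta$ is small. So the solution exists on $[0,\infty)$.

Let $\Phi'$ collect the defects of all species other than $g_k$ and $z_k$. Up to positive factors it is uniformly close to $(\Phi,\Phi_c)$. It therefore has nonzero degree for every value of the four new parameters.

\emph{Step 5: the last four defects.} Consider a zero of $\Phi'$, so that $Z(0)=0$. By (ii) and (iii), we have $Z(S\ep)>10\Pi$ for small $\delta$, and $|Z'|\lesssim H/\ep$ on $[0,S\ep]$. Hence the sets
\[
J_1=\{y\le S\ep:9\Pi\le Z\le10\Pi\},\qquad J_2=\{y\le S\ep:0\le Z\le\Pi\}
\]
have measure at least $c\delta\ep$, with $c>0$ depending only on the cell. Write $\pi_k=a_{z_k\zeta}z_k\zeta$. On both sets $\zeta\ge0$ and $Z=\mu'\zeta+\pi_1+\pi_2$, where $\mu'$ is bounded independently of $L$. We claim that on $J_k$
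\begin{equation}\label{eq:window}
\beta_kL_k^2z_k^2\ge\Pi/2,\qquad L_l^{1+\sigma/2}z_l\to0\quad(l\ne k).
\end{equation}

On $J_2$, the contributions of $\zeta$, $z_1$ and $\mathcal N_2$ to $P_{z_2}$ are at most $\Pi$, $4\Pi+o(1)$ and $\Pi$. Since $P_{z_2}\to8\Pi$, the first inequality follows. Then $z_1\le P_{z_1}/(L^{3+\sigma}z_2)\lesssim L^{-1-\sigma}$, which gives the second statement.

On $J_1$ we have $\mu'\zeta+\pi_1\ge Z-P_{z_2}\ge\Pi-o(1)$. Since $z_1\lesssim L^{-1}$, this forces $\zeta\gtrsim L^{1-q}$, and so $z_2\lesssim L^{-1-q}$. This gives the second statement. It also shows that every term of $P_{z_2}$ except $\pi_2$ tends to zero. Thus $\pi_2\to8\Pi$ and $\pi_1\le2\Pi+o(1)$. The contributions of $z_2$ and $\mathcal N_1$ to $P_{z_1}$ are at most $o(1)$ and $\Pi$. Since $P_{z_1}\to4\Pi$, the first inequality follows.

By \eqref{eq:window}, the rates of the species in $\mathcal N_k$ tend to infinity on $J_k$, so their densities tend to zero. The contribution of $z_l$ to the rate of $g_k$ also tends to zero. Therefore
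\[
\alpha_kg_k^2=P_{g_k}+o(1)\qquad\text{on }J_k .
\]
By (i), $P_{g_k}$ is bounded below. So $M_{g_k}(0)<0$ at $\alpha_k=\alpha_0$ if $\alpha_0$ is small. At $\alpha_k=\sqrt\ep$, the bound \eqref{eq:self} gives $\int_0^{\sqrt\ep}g_k\lesssim\ep^{1/4}$, so $M_{g_k}(0)>0$ by (i).

Similarly, \eqref{eq:window} gives $M_{z_k}(0)<0$ at $\beta_k=\beta_-$ if $\beta_-$ is small. The bound \eqref{eq:zbound} gives $M_{z_k}(0)>0$ at $\beta_k=\beta_+$ if $\beta_+$ is large.

By Lemma~\ref{lem:degree}, the map of all defects has nonzero degree. Near its zeros the truncations have no effect. We thus have a configuration with no unmatched species.

\emph{Step 6: reflection.} Twin the last signed species. There are now $2+3\cdot3+2=13$ species, all ordinary. Add the same small positive number to every entry of the matrix. This preserves the twins and the degree. Choose a parameter at which all defects vanish.

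Let $\bar\imath$ denote the twin of $i$, or $i$ itself if it has none. For $y>0$ set
\[
U_i(-y)=U_{\bar\imath}(y),\qquad P_i(-y)=P_{\bar\imath}(y),\qquad M_i(-y)=-M_{\bar\imath}(y).
\]
Then $(P,M)$ is continuous at $0$ and solves the smooth ODE \eqref{eq:triple} on $\R$. So $U$ is a smooth positive solution of \eqref{eq:profile}. The bounds \eqref{eq:symbol} follow from Lemma~\ref{lem:infty}. \qed

\section{From the profile to the blow-up}\label{sec:pde}

We follow a principle that is standard for self-similar singularities, see for instance \cite{MRRS}. The linearised flow has only finitely many unstable directions, and these are removed by the choice of the initial data.

For $t_0=-1/q\le t<0$ put
\[
\ell=(q|t|)^{1/q},\qquad\varrho=(\ell^q+|x|^q)^{1/q},\qquad\bar u=\ell^{-\kappa}U(x/\ell).
\]
Use a fixed cutoff in $x$ to define a positive function $\tilde u$ on $[-1,1]$ that equals $\bar u$ for $|x|\le1/2$ and is constant near $\pm1$. By \eqref{eq:symbol} and the equation for $\bar u$, both $u=\bar u$ and $u=\tilde u$ satisfy
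\begin{equation}\label{eq:ubounds}
u_i\asymp\varrho^{-\kappa},\qquad\varrho|u_x|+\varrho^2|u_{xx}|+\varrho^q|u_t|\lesssim\varrho^{-\kappa}.
\end{equation}

\subsection{The linearised problem}

Let $\cL e=e_t-(D\cP(\tilde u)e)_{xx}$, and let $\cL_0$ be the same operator on $\R$ with $\bar u$ in place of $\tilde u$. On $(-T,0)\times(-1,1)$ we use the norms
\begin{align*}
\|e\|_X^2&=\sup_t\int\varrho^{2s}\big(|e|^2+\varrho^2|e_x|^2\big)+\iint\varrho^{2s-q}\big(|e|^2+\varrho^2|e_x|^2+\varrho^4|e_{xx}|^2\big),\\
\|g\|_Y^2&=\iint\varrho^{2s+q}|g|^2 .
\end{align*}
Elements of $X$ satisfy the boundary conditions. No initial condition is imposed.

\begin{prop}\label{prop:linear}
There is $s\in(0,\kappa-\frac12)$ such that $\cL$ has a linear right inverse $Y\to X$ whose norm is bounded uniformly for small $T$.
\end{prop}

\begin{proof}
Let $\Sigma=|\bar u|\diag(1/\bar u_i)$. By \eqref{eq:G}, the matrix $\Sigma\,D\cP(\bar u)$ is symmetric and bounded below by $c\varrho^{-\kappa}$. Let $\omega>0$ be a weight with $|\omega_x|\lesssim\omega/\varrho$. Testing $\cL_0e=g$ with $\omega\Sigma e$ and using \eqref{eq:ubounds} gives
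\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\int\omega\,e\cdot\Sigma e+c\int\omega\varrho^{-\kappa}|e_x|^2\le\int\big(\omega_t+C\varrho^{-q}\omega\big)\,e\cdot\Sigma e+C\int\omega\varrho^q|g|^2 .
\end{equation}
With $\omega=1$, the Galerkin method shows that the Cauchy problem for $\cL_0$ is well posed in $L^2(\R)$ on $[t_0,0)$.

\emph{Step 1: the unstable directions.} Put $\tau=-\log\ell$ and $E(\tau,y)=\ell^{1/2}e(t,\ell y)$. This change preserves the $L^2$ norm and makes $\cL_0e=0$ autonomous. Let $\mathcal G(\tau)$ be the resulting strongly continuous semigroup on $L^2(\R)$.

Consider initial data of norm one that converge weakly to zero, and fix $t<0$. By the Aubin--Lions lemma the solutions tend to zero in $L^2(t_0,t;L^2_{\rm loc})$. Since $\varrho^{-q}\to0$ as $|x|\to\infty$, we get $\int_{t_0}^t\int\varrho^{-q}|e|^2\to0$. Then \eqref{eq:energy} gives $\limsup\|e(t)\|_{L^2}\le C$, with $C$ independent of $t$.

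The essential norm of $\mathcal G(\tau)$ is thus bounded in $\tau$. Hence, for each $s>0$, the spectrum of the generator in $\{\operatorname{Re}\ge s\}$ consists of finitely many eigenvalues of finite multiplicity \cite[Sections IV.2 and V.3]{EN}. Choose $s\in(0,\kappa-\frac12)$ that is not the real part of an eigenvalue. Then $e^{-s\tau}\mathcal G(\tau)$ has an exponential dichotomy.

Extend $g\in Y$ by zero. The function $\ell^sE$ evolves under this semigroup with the source $\ell^{s+q+1/2}g(t,\ell y)$. Since $\dd\tau=\ell^{-q}\dd t$, the $L^2_\tau L^2_y$ norm of this source is at most $\|g\|_Y$. Integrate its stable part from $\tau=0$ and its unstable part from $\tau=\infty$. This gives a solution of $\cL_0e_0=g$, linear in $g$, with
\begin{equation}\label{eq:core}
\|e_0(t_0)\|_{L^2}^2+\int_{t_0}^0\ell^{2s-q}\|e_0(t)\|_{L^2}^2\,\dd t\lesssim\|g\|_Y^2 .
\end{equation}

\emph{Step 2: the weighted estimate.} Apply \eqref{eq:energy} with
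\[
\omega=\min(\varrho,1)^{2s}\big(1+\Theta\,\ell^q/\varrho^q\big),\qquad\Theta\ge2 .
\]
We have $|\omega_x|\le(2s+q)\omega/\varrho$, so the constant $C$ does not depend on $\Theta$. Also $\omega_t\le0$ everywhere, and $\omega_t\le-\frac14q\Theta\varrho^{-q}\omega$ where $\varrho^q\ge\Theta\ell^q$. For large $\Theta$, this damping dominates $C\varrho^{-q}\omega$ in that region. In the remaining region $\varrho\asymp\ell$, and we use \eqref{eq:core}. Hence
\[
\sup_t\int_{-1}^1\varrho^{2s}|e_0|^2+\int_{t_0}^0\!\int_{-1}^1\varrho^{2s-q}\big(|e_0|^2+\varrho^2|\partial_xe_0|^2\big)\lesssim\|g\|_Y^2 .
\]

Let $\chi_0$ be a cutoff supported in $|x|<1/2$ and equal to $1$ on $|x|\le1/4$. Let $e$ be $\chi_0e_0$ multiplied by a fixed time cutoff that vanishes near $t_0$ and equals $1$ near $0$. Testing its equation with $-(\varrho^{2s+2}\Sigma e_x)_x$ gives
\[
\frac{\dd}{\dd t}\int\varrho^{2s+2}e_x\cdot\Sigma e_x+c\int\varrho^{2s+4-q}|e_{xx}|^2\lesssim\int\varrho^{2s-q}\big(|e|^2+\varrho^2|e_x|^2\big)+\int\varrho^{2s+q}|\cL_0e|^2 .
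\]
The time integral of the right-hand side is already controlled, so $\|\chi_0e_0\|_X\lesssim\|g\|_Y$.

\emph{Step 3: the bounded interval.} The remainder $g_1=g-\cL(\chi_0e_0)$ vanishes for $|x|\le1/4$, and $\|g_1\|_{L^2}\lesssim\|g\|_Y$. Replace $\tilde u$ by a positive constant near $x=0$, using a cutoff supported in $|x|<1/8$. Let $\cL_1$ be the corresponding operator. It is uniformly parabolic, and the derivatives of its coefficients appearing in \eqref{eq:ubounds} are bounded.

Solve $\cL_1e_1=g_1$ with $e_1(-T)=0$ and the boundary conditions. The same energy estimates, without weights, give $\|e_1\|_{L^\infty H^1\cap L^2H^2}\lesssim\|g\|_Y$. Let $\chi_1$ vanish on $|x|\le1/8$ and equal $1$ on $|x|\ge1/4$. Then
\[
\cL(\chi_0e_0+\chi_1e_1)=g+[\cL_1,\chi_1]e_1 .
\]
The commutator is of first order, so the last term has $Y$-norm $O(T^{1/2})\|g\|_Y$. For small $T$, a Neumann series completes the proof.
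\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}

Writing the unknown as $\Lambda u(\Lambda t,x)$ divides $d_i$ and $r_i$ by $\Lambda$ and leaves $a$ and $b$ unchanged. So we may assume that $D=\diag(d_i)$ is as small as we like. Let $f$ denote the reaction term. Then $u=\tilde u+e$ solves \eqref{eq:skt} if and only if
\begin{equation}\label{eq:fixed}
\cL e=g_0+De_{xx}+\cP(e)_{xx}+f(\tilde u+e)-f(\tilde u),
\end{equation}
where $g_0=-\tilde u_t+(D\tilde u+\cP(\tilde u))_{xx}+f(\tilde u)$. Since $\bar u_t=\cP(\bar u)_{xx}$, we have $|g_0|\lesssim\varrho^{-q}$. Hence $\|g_0\|_Y^2\lesssim\iint\varrho^{2s-q}\to0$ as $T\to0$.

At each time, cover $[-1,1]$ with bounded overlap by intervals $I$ on which $\varrho\asymp|I|$. Since $s+\frac12<\kappa$, the Sobolev inequality on $I$ gives
\[
\sup_I|e|\lesssim\varrho^{-\kappa}\|e\|_X,\qquad\int_I|e_x|^2\lesssim\varrho^{-2\kappa-1}\|e\|_X^2,\qquad\sup_I|e_x|^2\lesssim\frac1\varrho\int_I\big(|e_x|^2+\varrho^2|e_{xx}|^2\big).
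\]
Using $q-2\kappa=4-q$, we deduce
\[
\|(e_i\hat e_j)_{xx}\|_Y\lesssim\|e\|_X\|\hat e\|_X,\qquad\|De_{xx}\|_Y\lesssim|D|\,\|e\|_X .
\]
On the unit ball of $X$ we also have $|f(\tilde u+e)-f(\tilde u+\hat e)|\lesssim\varrho^{-\kappa}|e-\hat e|$. The $Y$-norm of this difference is $O(T^{1/2})\|e-\hat e\|_X$.

For small $D$ and $T$, Proposition~\ref{prop:linear} and the contraction principle give a solution of \eqref{eq:fixed} with $\|e\|_X$ as small as we like. In particular $u_i\asymp\varrho^{-\kappa}$.

On compact subintervals of $[-T,0)$, the function $u$ lies in $L^2H^2\cap H^1L^2$ and is therefore H\"older continuous. It is positive, so the system is normally elliptic along it. Parabolic regularity \cite{Amann} shows that $u$ is smooth on $(-T,0)\times[-1,1]$. We restrict to $[-T/2,0)$, shift time and undo the scaling. \qed

\appendix

\section{The nonlocal system}

We prove Corollary~\ref{cor:nonlocal} by a relative entropy argument, combined with the symmetrisation over pairs from \cite{DM}. Fix $T'<T$. On $[0,T']$ the solution $u$ is smooth and positive, and it solves \eqref{eq:nonlocal} up to an error that tends to zero uniformly. Put
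\[
v=u^\ep,\qquad\psi_i=\partial_x\log(v_i/u_i),\qquad\mathcal H=\sum_i\int\big(v_i\log(v_i/u_i)-v_i+u_i\big).
\]
We have $\partial_x(v_j-u_j)=v_j\psi_j+(v_j-u_j)\partial_x\log u_j$. Using this identity and the symmetry of $a$ and $\rho_\ep$, we find
\begin{align*}
\mathcal H'\le{}&-\sum_id_i\int v_i\psi_i^2-\frac12\sum_{i,j}a_{ij}\iint\rho_\ep(x-x')v_i(x)v_j(x')\big(\psi_i(x)+\psi_j(x')\big)^2\\
&+C\sum_i\int v_i|\psi_i|\,\big(\rho_\ep\star|v-u|\big)+o(1).
\end{align*}
Let $\phi_i=\sqrt{v_i/u_i}-1$. Then $\|\phi\|_{L^2}^2\lesssim\mathcal H$ and $|\partial_x\phi_i|^2\asymp v_i\psi_i^2$. Young's inequality gives
\[
\mathcal H'+c\|\phi_x\|_{L^2}^2\lesssim\int\big(|v-u|^2+|v-u|^3\big)+o(1)\lesssim\|\phi\|_{L^2}^2+\|\phi\|_{L^6}^6+o(1).
\]
In one dimension $\|\phi\|_{L^6}^6\lesssim\|\phi\|_{L^2}^4\|\phi\|_{H^1}^2$. So $\mathcal H'\le C\mathcal H+o(1)$ as long as $\mathcal H$ is small. Since $\mathcal H(0)=0$, we obtain $u^\ep(T')\to u(T')$ in $L^1$. By Fatou's lemma,
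\[
\liminf_{\ep\to0}\ \sup_{t\le T}\|u_i^\ep(t)\|_{L^p}\ge\|u_i(T')\|_{L^p}.
\]
The right-hand side tends to infinity as $T'\to T$. \qed

\end{document}
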